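\documentclass[onecolumn,english,prl]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eP}{e_{\rm Parisi}}

\begin{document}

\title{Universal Finite-Size Corrections for Ground States of the Diluted Sherrington-Kirkpatrick Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bond dilution does not change the leading finite-size correction to the ground-state energy of the Sherrington-Kirkpatrick (SK) spin glass. For $N$ spins, bond density $p$, and any symmetric bond distribution with exponential tails, the law of the \emph{total} ground-state energy lies within Wasserstein distance $C(\log pN)^{\kappa}/p$ of its law in the Gaussian SK model, where $\kappa$ is an absolute constant. At fixed $p$, the mean energy densities therefore agree to order $1/N$, up to logarithms, whereas earlier comparison arguments give $N^{-1/4}$. Together with recent bounds for the Gaussian model, this shows that neither the exponent $\omega$ nor the amplitude of the correction can depend on $p$. The continuously varying $\omega(p)$ found in simulations is thus a transient. The width and shape of the sample-to-sample fluctuations are universal as well. The estimate is uniform in $p$, and it shows that spin glasses on sparse random graphs of mean degree $c$ reach the Parisi energy with an error of at most $C(\log c)^{\kappa}/c$.
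\end{abstract}

\maketitle

The Sherrington-Kirkpatrick model (SK) \cite{SK} is the standard mean-field description of a magnet with random, competing interactions. Its thermodynamic limit is given by Parisi's replica symmetry breaking solution \cite{Parisi}, which has been proved at positive temperature \cite{Guerra,Talagrand06} and at $T=0$ \cite{AC}. The limiting ground-state energy density, $\eP=-0.76316\ldots$, is the same for a wide class of bond distributions of equal variance \cite{Talagrand02,CH,Chatterjee}. Much less is known about how this limit is approached, although every extrapolation of numerical data depends on it.

One can test the reach of this universality by keeping each bond only with probability $p$, so that a spin has about $c=pN$ neighbors. At fixed $c$ one obtains a spin glass on a sparse random graph. Its rescaled energy tends to $\eP$ for $c\to\infty$ \cite{GT,DMS}, and the corrections have been studied by formal expansions at large connectivity \cite{PT,DNR}. At fixed $p$ one obtains the diluted SK model, whose ground states were investigated by Boettcher \cite{Boettcher20}.

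Finite-size corrections (FSC) to the mean ground-state energy density $e_N$ are usually fitted to
\begin{equation}
e_N-\eP\sim\frac{A}{N^{\omega}},\qquad A\neq0,\qquad(N\to\infty).
\label{eq:FSC}
\end{equation}
For SK, simulations and heuristic arguments favor $\omega=2/3$ \cite{EOSK,ABMM}. For diluted $\pm J$ bonds, Ref.~\cite{Boettcher20} reported an exponent that varies continuously, from $0.666(3)$ at $p=1$ through $0.79(1)$ at $p=0.1$ to $1.39(1)$ at $p=0.005$. It also raised the question of how the energy fluctuations evolve with $p$. Wang \cite{Wang} later found a matching variation of $\omega$ for diluted Gaussian bonds, with an amplitude $A$ that depends on both $p$ and the bond distribution.

Rigorous methods have not resolved effects of this size. The comparison arguments of Refs.~\cite{Talagrand02,CH,Chatterjee,DMS} (see also Ref.~\cite{Sharma}) work at an inverse temperature $\beta$. For symmetric bonds they lose $\beta^3/c$ per spin in exchanging the distributions and $1/\beta$ in passing to $T=0$. The resulting error $c^{-1/4}$ is far larger than the correction in Eq.~(\ref{eq:FSC}). Finer universality results concern the critical temperature \cite{CLSX,Pei}. For undiluted Gaussian bonds, Aronow and Lopatto \cite{AL} recently showed that $e_N-\eP$ lies between constant multiples of $N^{-11/12}$ and $N^{-2/3}$. In this Letter, we prove a comparison at $T=0$ whose error lies below both of these scales.

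Let $\zeta$ be a symmetric random variable with $\E\zeta^2=1$ and $\E\exp(|\zeta|/K)\le2$ for some $K$. We consider the bonds and the ground-state energy
\begin{equation}
\xi_{ij}=\frac{\chi_{ij}\zeta_{ij}}{\sqrt{pN}},\qquad
E_0=-\max_{\sigma\in\{\pm1\}^N}\sum_{i<j}\xi_{ij}\sigma_i\sigma_j,\qquad e_N=\frac{\E E_0}{N}.
\label{eq:model}
\end{equation}
Here the $\zeta_{ij}$ are copies of $\zeta$, the $\chi_{ij}\in\{0,1\}$ have mean $p$, and all are independent. The choice $\zeta=\pm1$ is the model of Ref.~\cite{Boettcher20}, and Gaussian $\zeta$ is that of Ref.~\cite{Wang}. A superscript $G$ refers to the Gaussian SK model, whose bonds $\gamma_{ij}$ are independent, centered, and of variance $1/N$. The Wasserstein distance $W_1(X,Y)$ is the supremum of $|\E\psi(X)-\E\psi(Y)|$ over all 1-Lipschitz functions $\psi$.

\begin{theorem}
There are an absolute constant $\kappa$ and a constant $C=C(K)$ such that, for all $N$ and $p\in(0,1]$ with $c=pN\ge2$,
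\begin{equation}
W_1\big(E_0,E_0^G\big)\le C\,\frac{(\log c)^{\kappa}}{p}.
\qquad\text{In particular,}\qquad
\big|e_N-e_N^G\big|\le C\,\frac{(\log c)^{\kappa}}{c}.
\label{eq:main}
\end{equation}
\end{theorem}

We measure the fluctuations by the width $\Delta_N=\E|E_0-\E E_0|$. The Theorem and the Gaussian bounds of Ref.~\cite{AL} have the following consequence.

\begin{corollary}
Fix $p\in(0,1]$ and $\zeta$. As $N\to\infty$,
\begin{equation}
\frac{e_N-\eP}{e_N^G-\eP}\to1,\qquad
\frac{\Delta_N}{\Delta_N^G}\to1,\qquad
W_1\!\left(\frac{E_0-\E E_0}{\Delta_N^G},\frac{E_0^G-\E E_0^G}{\Delta_N^G}\right)\to0.
\label{eq:cor}
\end{equation}
Hence, if Eq.~(\ref{eq:FSC}) holds for one pair $(p,\zeta)$, it holds for all of them with the same $\omega$ and the same $A$, and $2/3\le\omega\le11/12$.
\end{corollary}

The proof of the Theorem uses neither Ref.~\cite{AL} nor the Parisi solution. We interpolate between the two bond distributions at $\beta\approx\sqrt c$. The error is governed by the fourth derivative of the free energy with respect to one bond, which can be as large as $\beta^3$. We show that its \emph{average} is at most $1/t$, up to logarithms, where $t$ is the Gaussian share of the bond variance. To this end we trade the derivative in one bond for small shifts of all adjacent bonds. What remains counts coincidences among up to four low-lying states. These are controlled by the scarcity of weak local fields.

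Several ingredients have precedents. The scarcity of weak fields is the pseudogap known from stability arguments \cite{PP,Yan}. Our finite-$N$ version uses a sampling device from discrepancy theory \cite{BS}. The sum rules come from integration by parts with replicas, as in Refs.~\cite{AiC,GG}, and from a monotonicity like the one behind anti-concentration of Gaussian maxima \cite{CCK}. Smoothing by the Gaussian part of an interpolation is familiar from high-dimensional central limit theorems \cite{FK}.

We begin with two reductions and some notation. Put
\begin{equation}
L=\log c,\qquad a=\frac{L^2}{\sqrt c},\qquad\beta=\frac1a,\qquad\text{so that}\qquad Na^2=\frac{L^4}{p}\ge L^4.
\end{equation}
We write $X\lesssim Y$ for $X\le CL^{\kappa}Y$. The constants $C=C(K)$ and $\kappa$ (absolute) may change from line to line. Our goal is $W_1(E_0,E_0^G)\lesssim Na^2$.

First, we may assume that $c$, and hence $N$, exceeds any given constant, since $\E|E_0|\le N\sqrt c$ and $\E|E_0^G|\le CN$. Second, we replace $\zeta$ by $\zeta\ind\{|\zeta|\le L^2/2\}$, rescaled to unit variance. This changes $\zeta$ by at most $Cc^{-2}$ in mean absolute value, and thus $E_0$ by at most $CNc^{-3/2}$. From now on, therefore, $|\xi_{ij}|\le a\le1/2$.

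For $0\le t\le1$, let $s=\sqrt t$ and, with $\gamma$ independent of $\xi$,
\begin{equation}
J=x+s\gamma,\qquad x=\sqrt{1-t}\,\xi.
\end{equation}
These are symmetric matrices with zero diagonal. All constants below are independent of $t$. For a pair $b=\{i,j\}$ write $\sigma_b=\sigma_{ij}=\sigma_i\sigma_j$ and $\partial_b=\partial/\partial J_b$. Define
\begin{equation}
H(\sigma)=\sum_bJ_b\sigma_b,\qquad F=\frac1\beta\log\sum_\sigma e^{\beta H(\sigma)},\qquad\pi(\sigma)=e^{\beta(H(\sigma)-F)},
\end{equation}
so that $H$ is minus the energy. Replicas $\sigma,\tau,\rho,\sigma^1,\ldots$ are independent samples from $\pi$. The symbols $\E$ and $\Prob$ refer to bonds and replicas jointly. Since the sites are exchangeable, a fixed site inside $\E$ may be replaced by an average over sites. The local field and its Gaussian component are
\begin{equation}
h_i(\sigma)=\sigma_i(J\sigma)_i,\qquad u_i(\sigma)=\sigma_i(\gamma\sigma)_i.
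\end{equation}
For two configurations, let $D(\sigma,\tau)$ be the smaller of the set $\{i:\sigma_i\ne\tau_i\}$ and its complement (the former in case of a tie), and put
\begin{equation}
\eta(\sigma,\tau)=\frac{|D|}N\le\frac12,\qquad
d_i(\sigma,\tau)=\frac{\#\{k:\sigma_{ik}\ne\tau_{ik}\}}{N}=
\begin{cases}1-\eta,&i\in D,\\ \eta,&i\notin D.\end{cases}
\label{eq:d}
\end{equation}

We call an event \emph{rare} if its probability is at most $Cc^{-20}$. Let $\deg_i=\sum_k\chi_{ik}$, and let $\|\cdot\|$ be the operator norm. Whenever we discard a rare event from an expectation, the integrand, averaged over sites and with explicit powers of $s$ taken out, is at most $C\beta^3Y$, where $Y=1+\|\gamma\|^2+N^{-1}\sum_i\deg_i^2$. Since $\E Y^2\le Cc^4$, the Cauchy-Schwarz inequality bounds the loss by $Cc^{-6}\le a^4$. Such losses are absorbed without further mention.

The first lemma collects the properties of typical bonds. For a set $S$ of sites, let $\mu(S)=a^2+|S|/N$, and let $\gamma_S$ be the $S\times S$ block of $\gamma$.

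\begin{lemma}\label{lem:bonds}
Outside a rare event, the following hold.

(i) For all $S$ and all $z\in\{0,\pm1\}^N$ supported in $S$, with $\mu=\mu(S)$,
\[
\|\gamma_S\|\lesssim\mu^{1/2},\qquad\sum_{i\in S}|(Jz)_i|\lesssim N\mu^{3/2},\qquad\sum_{i\in S}(Jz)_i^2\lesssim N\mu.
\]

(ii) For all disjoint $S,S'$ of equal size $m\ge L^2a^2N$, at least half of the $i\in S$ satisfy $\sum_{k\in S'}\min(J_{ik}^2,a^2)\ge m/(16N)$.
\end{lemma}

\begin{proof}
The union bounds in (i) rest on
\begin{equation}
\sum_S9^{|S|}e^{-2LN\mu(S)}=e^{-2LNa^2}(1+9c^{-2})^N\le e^{-LNa^2}\le e^{-L^5}.
\label{eq:union}
\end{equation}
The standard estimate $\Prob(\|\gamma_S\|>C\sqrt{|S|/N}+v)\le2e^{-Nv^2/C}$ gives the first bound. That bound implies the other two for the part $s\gamma$ of $J$.

We split the part $x$ into its upper and lower triangles, which are treated alike. For fixed $S$ and $z$, the sums $y_i=\sum_{k>i}x_{ik}z_k$, $i\in S$, are independent and have variance at most $\mu$. Put $w_i=\min(y_i^2/\mu,|y_i|/a)$. Bernstein's inequality gives $\Prob(w_i\ge v)\le2e^{-v/4}$, so $\E e^{w_i/8}\le3$. Hence $\sum_{i\in S}w_i\le16LN\mu$ except with probability $3^{|S|}e^{-2LN\mu}$. By Eq.~(\ref{eq:union}), this holds for all $S$ and $z$ outside a rare event. The second bound follows from $|y_i|\le\sqrt\mu\,(1+w_i)$.

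For the third bound, use $y_i^2\le(\mu+a|y_i|)w_i$. If $\deg_i\le2c$, then $a|y_i|\le2a^2c=2L^4$. The remaining sites contribute at most $a^2\sum_i\deg_i^2\ind\{\deg_i>2c\}$. This has mean at most $CNa^2e^{-c/C}$, so it exceeds $Na^2$ only on a rare event.

For (ii), note that $\E J_b^2=1/N$ and $\E J_b^4\le2a^2/N$. Since $\min(J_b^2,a^2)\ge\frac14[J_b^2-J_b^4/(4a^2)]$, each summand has mean at least $1/(8N)$. By Chernoff's bound, a given row fails with probability at most $e^{-L^2/64}$. The rows are independent, so more than half of them fail with probability at most $2^me^{-L^2m/128}$. There are at most $(eN/m)^{2m}\le e^{2Lm}$ pairs $S,S'$. Summing over $m$ completes the proof.
\end{proof}

Next we show that weak local fields are scarce, and that a small excitation consists mostly of spins with weak fields.

\begin{lemma}\label{lem:fields}
Outside a rare event, two replicas $\sigma,\tau$ satisfy, with $\mu=a^2+\eta(\sigma,\tau)$,
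\begin{gather}
\sum_{i\in D}|h_i(\sigma)|\lesssim N\mu^{3/2},\qquad\sum_{i\in D}h_i(\sigma)^2\lesssim N\mu,\label{eq:cluster}\\
\#\{i:h_i(\sigma)\le\varepsilon\}\lesssim N\varepsilon^2\quad\text{for all }\varepsilon\ge a.\label{eq:gap}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma^R$ be $\sigma$ with the spins in $R$ reversed, and let $B(R)=\sum_{b\subset R}J_b\sigma_b$. Reversal is a bijection, so given $J$, the event $H(\sigma^R)-H(\sigma)\ge v$ has probability at most $e^{-\beta v}$. By Eq.~(\ref{eq:union}), outside a rare event,
\begin{equation}
H(\sigma^R)-H(\sigma)=4B(R)-2\sum_{i\in R}h_i(\sigma)\le2aLN\mu(R)\quad\text{for all }R.
\label{eq:stable}
\end{equation}
The case $R=\{i\}$ also gives $\Prob(h_i\le-v)\le e^{-2\beta v}$, whence $\E(h_i+aL^2)_-^2\le a^2e^{-2L^2}$. Outside a rare event we thus have $\sum_i(h_i+aL^2)_-^2\le Na^4$ for both replicas. The negative parts of their fields then obey $\sum_{i\in D}(h_i)_-^2\lesssim N\mu^2$ and $\sum_{i\in D}(h_i)_-\lesssim N\mu^{3/2}$.

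Let $z$ equal $\sigma$ on $D$ and vanish elsewhere. For $i\in D$ we have $h_i(\sigma)+h_i(\tau)=2\sigma_i(Jz)_i$, so
\[
|h_i(\sigma)|\le2|(Jz)_i|+h_i(\sigma)_-+h_i(\tau)_-.
\]
Lemma~\ref{lem:bonds}(i) now yields Eq.~(\ref{eq:cluster}).

To prove Eq.~(\ref{eq:gap}), fix $J$ and $\sigma$ satisfying Lemma~\ref{lem:bonds} and Eq.~(\ref{eq:stable}). Let $S,S'$ be disjoint sets of $m=\nu N$ sites each, on which $h_i(\sigma)\le\varepsilon$. Since $N\varepsilon^2\ge1$, it suffices to show $\nu\lesssim\varepsilon^2$. By Lemma~\ref{lem:bonds}(i), there is $M=CL^\kappa\ge1$ such that, if $\nu\ge a^2$,
\begin{equation}
\max_{R\subset S\cup S'}|B(R)|\le MN\nu^{3/2},\qquad
\sum_{i\in S}\Big|\sum_{k\in S'}J_{ik}\sigma_{ik}\Big|\le MN\nu^{3/2}.
\label{eq:M}
\end{equation}
Put $\alpha=(300M)^{-2}$. We may assume $\nu\ge32L^2a^2/\alpha$, as otherwise $\nu\lesssim\varepsilon^2$ already.

Form $R'$ by keeping each site of $S'$ independently with probability $\alpha$, and let $y_i=\sum_{k\in R'}J_{ik}\sigma_{ik}$. Then form $R''$ by keeping each site of $\{i\in S:y_i>0\}$ independently with probability $\alpha$. Write $\mathsf E$ for the average over these choices.

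Consider a row $i$ as in Lemma~\ref{lem:bonds}(ii). The quantity $\mathsf E|y_i-\mathsf Ey_i|$ is convex in each coefficient $J_{ik}\sigma_{ik}$, and by Jensen's inequality it is smallest when that coefficient vanishes. Clipping the coefficients to $[-a,a]$ can therefore only lower it. The clipped, centered sum has variance $v\ge\alpha\nu/32\ge a^2$ and fourth moment at most $3v^2+a^2v\le4v^2$. H\"older's inequality gives $\mathsf E|y_i-\mathsf Ey_i|\ge\sqrt v/2\ge\sqrt{\alpha\nu}/12$.

For every $i$ we have $\mathsf E(y_i)_+\ge\frac12\mathsf E|y_i-\mathsf Ey_i|-|\mathsf Ey_i|$. With Eq.~(\ref{eq:M}), it follows that
\begin{align*}
\mathsf EB(R'\cup R'')&=\alpha\sum_{i\in S}\mathsf E(y_i)_++\alpha^2B(S')+\alpha^2\,\mathsf EB(\{i\in S:y_i>0\})\\
&\ge N\nu^{3/2}\Big(\frac{\alpha^{3/2}}{48}-3\alpha^2M\Big)\ge\frac{N(\alpha\nu)^{3/2}}{100}.
\end{align*}
On the other hand, Eq.~(\ref{eq:stable}) gives $4B(R)\le(4\varepsilon+6aL)N\nu$ for all $R\subset S\cup S'$. Hence $\sqrt\nu\lesssim\varepsilon$.
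\end{proof}

We now derive sum rules by integration by parts. For smooth $f$,
\begin{equation}
\E[\gamma_bf(\gamma_b)]=\frac1N\E f'(\gamma_b),\qquad\E[\xi_bf(\xi_b)]=\frac1N\E f'(\xi_b^*).
\label{eq:ibp}
\end{equation}
Here $\xi_b^*$ is the zero-bias transform \cite{GR}. It is the product of a uniform variable on $[-1,1]$ and an independent variable with the law of $\xi_b$ reweighted by $N\xi_b^2$. Thus $\xi_b^*$ is symmetric and $|\xi_b^*|\le a$. Our choice $\beta a=1$ has the following consequence:
\begin{equation}
\text{changing one bond by at most $2a$ multiplies each $\pi(\sigma)$ by a factor in $[e^{-4},e^4]$.}
\label{eq:harnack}
\end{equation}

Given $n$ replicas, call two sites $i,j$ equivalent if all $n$ replicas have the same value of $\sigma_{ij}$. This divides the sites into $2^{n-1}$ \emph{classes}, some of which may be empty. The extent to which one more replica splits these classes is measured by
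\[
\Lambda_n=N^{-2}\,\#\{b:\sigma^1_b=\dots=\sigma^n_b\ne\sigma^{n+1}_b\}.
\]

\begin{lemma}\label{lem:sum}
Let $n\le3$, and let $w(\sigma^1,\dots,\sigma^n)\in[0,1]$ not depend on the bonds. Then $\beta\,\E[w\Lambda_n]\lesssim\E w+a^4$. In particular, $\beta\,\E\eta\lesssim1$ for all $0\le t\le1$.
\end{lemma}

\begin{proof}
Fix $n$ configurations that agree on $b$, and let $\Pi=\pi(\sigma^1)\cdots\pi(\sigma^n)$. Then
\[
\sigma^1_b\,\partial_b\Pi=2n\beta\,\Pi\,\pi\{\rho:\rho_b\ne\sigma^1_b\}\ge0.
\]
Because this is nonnegative, Eqs.~(\ref{eq:ibp}) and (\ref{eq:harnack}) give
\[
\E[J_b\sigma_b^1\Pi]\ge\frac{\beta}{CN}\,\E\big[\Pi\,\pi\{\rho:\rho_b\ne\sigma^1_b\}\big].
\]
Multiply by $w$ and sum over the configurations and over the pairs $b$ on which they agree. The right side becomes $\beta N\,\E[w\Lambda_n]/C$. On the left, $J_b\sigma_b^1$ is summed over the pairs inside at most four classes, and this sum is $\lesssim N$ by Lemma~\ref{lem:bonds}(i). The last claim follows from $\Lambda_1=\eta(1-\eta)\ge\eta/2$.
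\end{proof}

Two refinements of the last bound are needed. The second is where the pseudogap enters.

\begin{lemma}\label{lem:two}
For $0<t\le1$,
\[
\Gamma:=\beta\,\E\big[(1+u_i(\sigma)^2)\,d_i(\sigma,\tau)\big]\lesssim1,\qquad\beta\,\E\sqrt\eta\lesssim\frac1s.
\]
\end{lemma}

\begin{proof}
Abbreviate $u=u_i(\sigma)$, $h=h_i(\sigma)$, and $d=d_i(\sigma,\tau)$. Averaging over $i$ gives $\E u^2\le\E\|\gamma\|^2\le C$. In the same way, $\E h^2\lesssim1$ by Lemma~\ref{lem:bonds}(i). By Eqs.~(\ref{eq:d}) and (\ref{eq:cluster}), the site average of $(1+h^2)d$ is $\lesssim\eta+a^2$ outside a rare event. Lemma~\ref{lem:sum} then gives
\begin{equation}
\beta\,\E[(1+h^2)d]\lesssim1.
\label{eq:h2d}
\end{equation}
Gaussian integration by parts in row $i$ gives, for $C^1$ functions $f(u,h)$ that grow polynomially along with their derivatives,
\begin{equation}
\E[uf]=\Big(1-\frac1N\Big)\E[(\partial_u+s\partial_h)f]+2\beta s\,\E[fd].
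\label{eq:row}
\end{equation}
With $f=u|u|$ we obtain $\E|u|^3\le C+2\Gamma$.

Next write $|h|^3=\sum_kJ_{ik}\sigma_{ik}\,h|h|$ and apply Eq.~(\ref{eq:ibp}) to both parts of each $J_{ik}$. Replacing $\xi_{ik}$ by $\xi_{ik}^*$ moves $h$ by at most $2a\le1$. So Eqs.~(\ref{eq:harnack}) and (\ref{eq:h2d}) give
\[
\E|h|^3\le C\,\E(1+|h|)+C\beta\,\E[(1+h^2)d]\lesssim1.
\]

Finally, split $\E[h(1+u^2)]$ according to $J=x+s\gamma$. Since $u$ has no explicit dependence on $x$, the argument of Lemma~\ref{lem:sum} shows that the first part is at least $(1-t)\Gamma/C$. By Eq.~(\ref{eq:row}), the second part is at least $2t\Gamma-2\E|u|$. H\"older's inequality now yields
\[
\Gamma\le C+C\,(\E|h|^3)^{1/3}(1+\E|u|^3)^{2/3}\lesssim(1+\Gamma)^{2/3}.
\]
Since $\Gamma$ is finite, $\Gamma\lesssim1$.

For the second bound, take a smooth function $g$ with values in $[0,1]$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. For $\varepsilon\ge a$, Eq.~(\ref{eq:gap}) gives $\Prob(h\le2\varepsilon)\lesssim\varepsilon^2$. Using $f=g(h/\varepsilon)$ in Eq.~(\ref{eq:row}), we find
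\begin{equation}
2\beta s\,\E[\ind\{h\le\varepsilon\}\,d]\le\sqrt{\E u^2\;\Prob(h\le2\varepsilon)}+\frac C\varepsilon\,\Prob(h\le2\varepsilon)\lesssim\varepsilon.
\label{eq:soft}
\end{equation}
Let $\ell\ge a^2$, and suppose that $\ell<\eta\le2\ell$ and that Eq.~(\ref{eq:cluster}) holds. Then at least half of the sites in $D$ have $h_i\le\varepsilon$, for a suitable $\varepsilon=CL^\kappa\sqrt\ell\ge a$. As $d_i\ge1/2$ on $D$, the site average of $\ind\{h_i\le\varepsilon\}d_i$ is at least $\ell/4$. By Eq.~(\ref{eq:soft}), this event has probability $\lesssim1/(\beta s\sqrt\ell)$, so it contributes $\lesssim1/s$ to $\beta\,\E\sqrt\eta$. At most $CL$ dyadic values of $\ell$ are needed, and the range $\eta\le a^2$ contributes at most $\beta a=1$.
\end{proof}

We turn to three and four replicas. For three replicas, let $n_U=|U|/N$ be the density of a class $U$, and let $n_0\ge n_1\ge n_2\ge n_3$ be the four densities in decreasing order. Any three distinct classes $U,V,W$ satisfy
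\begin{equation}
n_Un_Vn_W\le n_1n_2,\qquad\sqrt{n_U}\,n_Vn_W\le n_1\sqrt{n_2}.
\label{eq:classes}
\end{equation}

\begin{lemma}\label{lem:four}
For $0<t\le1$ and $i\ne j$,
\begin{gather}
\beta\,\E n_1\lesssim1,\qquad\beta^2\,\E[n_1\sqrt{n_2}]\lesssim\frac1s,\label{eq:three}\\
\beta^3\,\E\big[\ind\{\sigma^1_{ij}=\sigma^2_{ij}\ne\sigma^3_{ij}=\sigma^4_{ij}\}\,d_i(\sigma^1,\sigma^2)\,d_i(\sigma^3,\sigma^4)\big]\lesssim\frac1{s^2}.\label{eq:four}
\end{gather}
\end{lemma}

\begin{proof}
The three pairs among three replicas correspond to the three ways of grouping the four classes two by two. The pair with grouping $02|13$ has $\eta\ge n_1$, which gives the first bound by Lemma~\ref{lem:sum}. If $\sigma^1,\sigma^2$ is the pair with grouping $01|23$, then $\eta(\sigma^1,\sigma^2)\ge n_2$ and $\Lambda_2\ge n_0n_1\ge n_1/4$. Summing over the three possible pairs gives $\E[n_1\sqrt{n_2}]\le12\,\E[\sqrt{\eta(\sigma^1,\sigma^2)}\,\Lambda_2]$. Lemma~\ref{lem:sum} with $w=\sqrt\eta$, followed by Lemma~\ref{lem:two}, proves the second bound.

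For Eq.~(\ref{eq:four}) we first treat triangles. The \emph{pattern} of $\sigma$ on three distinct sites $i,j,k$ is $(\sigma_{ij},\sigma_{jk},\sigma_{ki})$. There are four patterns, and the scalar product of two different ones is $-1$. Let $Q$ be $N^{-3}$ times the number of ordered triples of sites on which four replicas show all four patterns. We claim that
\begin{equation}
\beta^3\,\E Q\lesssim s^{-2}.
\label{eq:Q}
\end{equation}
Three fixed configurations have different patterns on $i,j,k$ exactly when these sites lie in three different classes. The missing pattern is then that of the sitewise product $z=\sigma^1\sigma^2\sigma^3$. Let $\pi_z$ be its Gibbs probability, and let $\Pi=\pi(\sigma^1)\pi(\sigma^2)\pi(\sigma^3)$. Summing over the three sides of the triangle,
\[
\sum_bz_b\,\partial_b\Pi=\beta\Pi\,[-3-3(4\pi_z-1)]=-12\beta\,\Pi\,\pi_z.
\]
Use $\E\,\partial_b\Pi=(N/s)\E[\gamma_b\Pi]$ and sum over configurations and triples. This gives
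\[
4\beta\,\E Q=-\frac1s\,\E\sum_{U,V,W}\frac{n_W}N\sum_{i\in U,\,j\in V}\gamma_{ij}z_iz_j,
\]
where $U,V,W$ runs over ordered triples of distinct classes. By Lemma~\ref{lem:bonds}(i) and Eq.~(\ref{eq:classes}), each term has modulus at most
\[
n_W\sqrt{n_Un_V}\,\|\gamma_{U\cup V}\|\lesssim n_W\sqrt{n_Un_V}\,\big(a+\sqrt{n_U}+\sqrt{n_V}\big)\le an_1+2n_1\sqrt{n_2}.
\]
Now Eq.~(\ref{eq:three}) and $\beta a=1$ imply Eq.~(\ref{eq:Q}).

By exchangeability, the expectation in Eq.~(\ref{eq:four}) is at most twice the mean density of quadruples $(i,j,k,l)$ with
\begin{equation}
\sigma^1_{ij}=\sigma^2_{ij}\ne\sigma^3_{ij}=\sigma^4_{ij},\qquad\sigma^1_{ik}\ne\sigma^2_{ik},\qquad\sigma^3_{il}\ne\sigma^4_{il}.
\label{eq:quad}
\end{equation}
Choose a site $o$ in a largest class of the four replicas. That class has density at least $1/8$. The \emph{type} of a site $v$ is the partition of the replica labels $r\in\{1,2,3,4\}$ by the value of $\sigma^r_o\sigma^r_v$. The eight classes correspond to the trivial type, four singleton types such as $4|123$, and three pairings such as $12|34$.

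Under Eq.~(\ref{eq:quad}), any two replicas differ on one of $ij$, $ik$, $il$. They are therefore separated by the type of one of the sites $i,j,k,l$. So these four types include (a) two different pairings, or (b) one pairing and two singletons from its opposite sides, or (c) three different singletons. In each case, the density of quadruples is at most a constant times a sum of products of the densities of the listed types.

In case (a), two sites of the listed types and any site of the largest class form a triangle that shows all four patterns. The product of the two densities is thus at most $8Q$, and Eq.~(\ref{eq:Q}) applies.

In cases (b) and (c), relabel the replicas so that one of the listed singletons is $4|123$. Its density is at most $8\Lambda_3$. The other two listed types and the trivial type lie in three different classes of $\sigma^1,\sigma^2,\sigma^3$. By Eq.~(\ref{eq:classes}), the product of the other two densities is at most $8n_1n_2$. Lemma~\ref{lem:sum} and Eq.~(\ref{eq:three}) give
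\[
\beta^3\,\E[n_1n_2\Lambda_3]\lesssim\beta^2\,\E[n_1n_2]+a^2\lesssim1/s.
\]
Summing over the finitely many choices of types proves Eq.~(\ref{eq:four}).
\end{proof}

We can now bound the fourth derivative. Let $\Psi$ be a smooth function whose derivatives of orders one to four are bounded by an absolute constant. Fix $b=\{i,j\}$, let $\E_y$ be the expectation with $x_b$ set equal to $y$, and define $\varphi(y)=\E_y\,\partial_b^2\Psi(F)$.

\begin{lemma}\label{lem:key}
For $0<t<1$ and $|y|\le a$, we have $|\varphi(y)|\lesssim1$ and $|\varphi''(y)|\lesssim1/t$.
\end{lemma}

\begin{proof}
Regard $F$ and $\pi$ as functions of the $2^N$ numbers $H(\rho)$, taken as free variables. Let $\partial_\pm$ be the derivative that raises all $H(\rho)$ with $\rho_b=\pm1$ at unit rate, and let $\pi_\pm=\pi\{\rho:\rho_b=\pm1\}$. Then
\[
\partial_b^2=(\partial_+-\partial_-)^2=(\partial_++\partial_-)^2-4\partial_+\partial_-.
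\]
The derivative $\partial_++\partial_-$ shifts $F$ and leaves $\pi$ fixed. With $\theta=\Psi'-a\Psi''$, and all functions evaluated at $F$, we obtain
\begin{align}
\partial_b^2\Psi&=\Psi''+4\beta\theta\,\pi_+\pi_-,\label{eq:d2}\\
\partial_b^4\Psi&=\Psi''''+8\beta\theta''\pi_+\pi_--16\beta\,\partial_+\partial_-(\theta\,\pi_+\pi_-).\label{eq:d4}
\end{align}
By Eq.~(\ref{eq:harnack}) and Lemma~\ref{lem:sum}, $\beta\,\E_y[\pi_+\pi_-]\le C\beta\,\E\eta\lesssim1$. This bounds $\varphi$ and the first two terms of Eq.~(\ref{eq:d4}).

For the last term, write $\theta\pi_+\pi_-$ as the sum of $f=\theta(F)\pi(\sigma)\pi(\tau)$ over all $\sigma,\tau$ with $\sigma_b=1$ and $\tau_b=-1$. Fix such a pair. Let $v^\sigma$ be the vector in bond space with components
\[
v^\sigma_{ik}=\frac{\sigma_{ik}}{2(N-2)},\qquad v^\sigma_{jk}=\frac{\sigma_{jk}}{2(N-2)}\qquad(k\ne i,j),
\]
and all others zero. The derivative $\mathcal D_\sigma$ along $v^\sigma$ changes $H(\rho)$ at the rate
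\[
\frac{\sigma_i\rho_i+\sigma_j\rho_j}{2(N-2)}\sum_{k\ne i,j}\sigma_k\rho_k=\ind\{\rho_b=\sigma_b\}-r_\sigma(\rho),\qquad
r_\sigma(\rho):=\frac{2N}{N-2}\,\ind\{\rho_b=\sigma_b\}\,d_i(\sigma,\rho).
\]
Let $\mathcal R_\sigma$ be the derivative that raises each $H(\rho)$ at the rate $r_\sigma(\rho)$, and make the same definitions for $\tau$. Then
\[
\partial_+=\mathcal D_\sigma+\mathcal R_\sigma,\qquad\partial_-=\mathcal D_\tau+\mathcal R_\tau.
\]
All these operators have constant coefficients and commute.

Gaussian integration by parts replaces $\mathcal D_\sigma$ by the factor $X_\sigma=(N/s)\,v^\sigma\!\cdot\gamma$, which obeys
\begin{equation}
|X_\sigma|\le s^{-1}\big(|u_i(\sigma)|+|u_j(\sigma)|+2\|\gamma\|\big).
\label{eq:X}
\end{equation}
The vectors $v^\sigma$ and $v^\tau$ are orthogonal, because $\sigma_i\tau_i+\sigma_j\tau_j=0$. Hence
\[
\E_y\,\partial_+\partial_-f=\E_y\big[X_\sigma X_\tau f+X_\sigma\mathcal R_\tau f+X_\tau\mathcal R_\sigma f+\mathcal R_\sigma\mathcal R_\tau f\big].
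\]
Let $\bar r_\sigma=\sum_\rho\pi(\rho)r_\sigma(\rho)=\mathcal R_\sigma F$. The functions $r_\sigma$ and $r_\tau$ have disjoint supports, and both vanish at $\sigma$ and at $\tau$. Therefore $\mathcal R_\sigma$ multiplies each of $\pi(\sigma)$, $\pi(\tau)$, and $\bar r_\tau$ by $-\beta\bar r_\sigma$, and likewise with $\sigma$ and $\tau$ exchanged. This gives
\[
\mathcal R_\sigma f=(\theta'-2\beta\theta)\,\bar r_\sigma\,\pi(\sigma)\pi(\tau),\qquad
\mathcal R_\sigma\mathcal R_\tau f=(\theta''-5\beta\theta'+6\beta^2\theta)\,\bar r_\sigma\bar r_\tau\,\pi(\sigma)\pi(\tau).
\]
We take absolute values and sum over $\sigma$ and $\tau$. By Eq.~(\ref{eq:harnack}), we may then replace $\E_y$ by $\E$ at the cost of a constant factor, which restores exchangeability:
\begin{equation}
\beta\,\big|\E_y\,\partial_+\partial_-(\theta\pi_+\pi_-)\big|\le C\beta\,\E\big[\ind\{\sigma_b\ne\tau_b\}\,(|X_\sigma|+\beta\bar r_\sigma)(|X_\tau|+\beta\bar r_\tau)\big].
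\label{eq:product}
\end{equation}
Expanding the product gives three kinds of terms.

In the term with $|X_\sigma||X_\tau|$, use $2|X_\sigma||X_\tau|\le X_\sigma^2+X_\tau^2$, Eq.~(\ref{eq:X}), and $\|\gamma\|\lesssim1$. By symmetry, the term is $\lesssim s^{-2}\big(a^4+\beta\,\E[\ind\{\sigma_{ij}\ne\tau_{ij}\}(1+u_i(\sigma)^2)]\big)$. Averaging over $j\neq i$ turns the indicator into $Nd_i(\sigma,\tau)/(N-1)$. So the term is $\lesssim s^{-2}$ by Lemma~\ref{lem:two}.

Each of the two mixed terms is at most
\[
C\beta^2\,\E\big[\ind\{\sigma_{ij}=\rho_{ij}\ne\tau_{ij}\}\,d_i(\sigma,\rho)\,|X_\tau|\big].
\]
On the indicated event, if $k$ is counted by $d_i(\sigma,\rho)$, then $i,j,k$ lie in three different classes of $\sigma,\tau,\rho$. For every class $U$,
\[
\frac1N\sum_{i\in U}(1+|u_i(\tau)|)\le(1+\|\gamma\|)\sqrt{n_U}.
\]
We average over $i,j$ and apply Eqs.~(\ref{eq:X}), (\ref{eq:classes}), and (\ref{eq:three}). This bounds the term by $s^{-1}(a^4+\beta^2\,\E[n_1\sqrt{n_2}])\lesssim s^{-2}$, up to a power of $L$.

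The term with $\bar r_\sigma\bar r_\tau$ is at most a constant times the left side of Eq.~(\ref{eq:four}). Thus Eq.~(\ref{eq:product}) is $\lesssim s^{-2}=1/t$. Since $\varphi''(y)=\E_y\,\partial_b^4\Psi(F)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $\psi$ be 1-Lipschitz, and let $\Psi$ be its convolution with the standard Gaussian density. Then $|\Psi-\psi|\le1$, and Lemma~\ref{lem:key} applies to $\Psi$. By Eq.~(\ref{eq:ibp}), for $0<t<1$,
\[
\frac{d}{dt}\E\Psi(F)=\frac{N-1}4\Big[\E\varphi\big(\sqrt{1-t}\,\xi_b\big)-\E\varphi\big(\sqrt{1-t}\,\xi^*_b\big)\Big].
\]
Both arguments are symmetric and bounded by $a$. By Taylor's formula, the bracket has modulus at most $a^2\sup_{|y|\le a}|\varphi''(y)|$. It is also at most $2\sup_{|y|\le a}|\varphi(y)|$. Therefore
\begin{equation}
\big|\E\Psi(F_{t=1})-\E\Psi(F_{t=0})\big|\lesssim N\int_0^1\min\Big(1,\frac{a^2}t\Big)dt\lesssim Na^2.
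\label{eq:interp}
\end{equation}

It remains to pass to $T=0$. Let $\mathcal S$ be the entropy of $\pi$. Since $F=\sum_\sigma\pi(\sigma)H(\sigma)+a\mathcal S$, we have $0\le F-\max H\le a\mathcal S$. For any fixed $\tau$, the Gibbs variational inequality gives
\[
\mathcal S\le LN\sum_\sigma\pi(\sigma)\eta(\sigma,\tau)+\log\sum_\sigma e^{-LN\eta(\sigma,\tau)},
\]
and the last sum is at most $2(1+1/c)^N$. Averaging over $\tau$ with weights $\pi(\tau)$ and using Lemma~\ref{lem:sum}, we get $\E\mathcal S\lesssim Na$. So $\E|F-\max H|\lesssim Na^2$.

Finally, $\max H$ equals $-E_0$ at $t=0$ and $-E_0^G$ at $t=1$. Together with Eq.~(\ref{eq:interp}), this proves $W_1(E_0,E_0^G)\lesssim1+Na^2\lesssim1/p$.
\end{proof}

To derive the Corollary, we use Theorems 1.3 and 1.6 of Ref.~\cite{AL}. For $Z=-E_0^G$ and large $N$, they give
\begin{gather}
C^{-1}N^{-11/12}\le e_N^G-\eP\le CN^{-2/3},\qquad C^{-1}N^{4/15}\le\operatorname{Var}Z\le CN^{7/15},\label{eq:AL1}\\
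\Prob\big(Z\ge-N\eP+CN^{1/3}\big)\le\exp(-N^{1/5}/C).\label{eq:AL2}
\end{gather}

\begin{proof}[Proof of the Corollary]
By Eqs.~(\ref{eq:main}) and (\ref{eq:AL1}), the first ratio in Eq.~(\ref{eq:cor}) differs from 1 by at most $C(\log N)^\kappa/(pN^{1/12})$. This also proves the statements about $\omega$ and $A$.

Centering at most doubles $W_1$. The other two limits therefore follow from the Theorem once $\Delta_N^G$ is shown to grow at least like a power of $N$. Let $m$ be the median of $Z$, and let $\Phi$ be the standard normal distribution function. As $Z$ is a convex function of Gaussian variables, Ehrhard's inequality \cite{Ehrhard} says that $q(v)=\Phi^{-1}(\Prob(Z\le m+v))$ is concave. We have $q(0)=0$. Equations~(\ref{eq:AL1}) and (\ref{eq:AL2}), with $|m-\E Z|\le\sqrt{\operatorname{Var}Z}$, give $q(CN^{1/3})\ge N^{1/10}/C$.

For $v=N^{7/30}\log N$, concavity then yields $q(v)\ge(\log N)/C$ and $q(-v)\le-q(v)$. So $\Prob(|Z-m|>v)$ decays faster than any power of $N$. The fourth moment of $Z-m$ grows at most polynomially, and hence
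\[
C^{-1}N^{4/15}\le\E(Z-m)^2\le v\,\E|Z-m|+o(1).
\]
It follows that $\Delta_N^G\ge\E|Z-m|\ge N^{1/30}/(C\log N)$.
\end{proof}

These results show that the exponents and amplitudes tabulated in Refs.~\cite{Boettcher20,Wang} cannot keep their dependence on $p$ as $N\to\infty$. In particular, no $p>0$ has an asymptotic exponent above $11/12$. There is no conflict with the simulated energies themselves. Equation~(\ref{eq:main}) leaves room for a non-universal term of order $1/(pN)$, and Ref.~\cite{Boettcher20} already suspected a $1/N$ term at its smallest densities. Such a term would exceed $N^{-2/3}$ up to $N\approx p^{-3}$, which is about $10^3$ for $p=0.1$ and $10^6$ for $p=0.01$, while the simulations reached $N\approx2000$. This crossover is a plausible source of the drift in the fits, although we have proved only an upper bound on the non-universal term.

Since the Theorem is uniform in $p$, it also covers densities that vanish with $N$. The first limit in Eq.~(\ref{eq:cor}) persists for $p\ge N^{-1/12+\epsilon}$ with any $\epsilon>0$. At the sparse end, $p=c/N$, we obtain for the spin glass on an Erd\H os-R\'enyi graph
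\begin{equation}
\limsup_{N\to\infty}\big|e_N-\eP\big|\le C\,\frac{(\log c)^\kappa}{c}.
\end{equation}
This excludes a term of order $c^{-1/2}$, or any other power larger than $1/c$, from the large-degree expansion at $T=0$.

Several questions remain. We have not shown that the pure power law in Eq.~(\ref{eq:FSC}) holds, or that $\omega=2/3$. By the Corollary, both questions now need to be settled only for Gaussian bonds at $p=1$, and the same is true of the growth exponent of $\Delta_N$. It would also be of interest to remove the logarithms from Eq.~(\ref{eq:main}) and to find the coefficient of $1/(pN)$. Knowing it would allow data taken at different bond densities to be combined in a single extrapolation.

\end{document}
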